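\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{innerstated}{\statedname}
\newcommand{\statedname}{}
\newenvironment{stated}[1]{\renewcommand{\statedname}{Theorem #1}\begin{innerstated}}{\end{innerstated}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Embedding theorems and growth of nil algebras]{Short proofs of embedding and growth theorems for nil, radical, and primitive algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the embedding theorems of Alahmadi, Alsulami, Jain, and Zelmanov for Jacobson radical, nil, and primitive algebras, including the construction of the nil algebra of slow growth on which they depend. In \S\ref{S6}, we obtain every Gelfand-Kirillov dimension $d\geq 3$ for finitely generated nil algebras over a countable field, extending their range $d\geq 8$.
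\end{abstract}

\maketitle

\section{Main Results}\label{S1}

The embedding of countable groups in finitely generated ones, due to G. Higman, B. H. Neumann, and H. Neumann \cite{HNN}, was carried over to associative algebras by A. I. Malcev \cite{Mal}. A. Alahmadi, H. Alsulami, S. K. Jain, and E. Zelmanov \cite{AAJZ} used matrix wreath products to show that such embeddings can preserve ring theoretic properties and control growth. We reprove all six main theorems of \cite{AAJZ}, keeping their numbers. Algebras are associative over a field $F$ and need not contain $1$.

An algebra $A$ is \underline{stable nil} (resp. \underline{stable algebraic}) if $M_n(A)$ is nil (resp. algebraic) for every $n$. E. S. Golod \cite{Gol} found the first infinite dimensional finitely generated nil algebras. Over countable fields, T. Lenagan and A. Smoktunowicz \cite{LS} achieved finite Gelfand-Kirillov dimension, and with A. Young \cite{LSY} they achieved dimension $\leq 3$. In \S\ref{S2}, we construct a single stable nil algebra $B$ that serves in place of these examples. In \S\ref{S3}, we adjoin two operators to $B$.

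Finitely generated algebras with a non nil Jacobson radical go back to K. Beidar \cite{Bei}, and to J. Bell \cite{Bel} in finite Gelfand-Kirillov dimension. In \S\ref{S4}, we prove the following.

\begin{stated}{4.1}
Every Jacobson radical algebra of countable dimension is a subalgebra of a finitely generated Jacobson radical algebra.
\end{stated}

\begin{stated}{4.2}
If $F$ is countable and the given algebra has Gelfand-Kirillov dimension $\leq d$, then the finitely generated algebra in Theorem 4.1 can be chosen of Gelfand-Kirillov dimension $\leq d+6$.
\end{stated}

\begin{stated}{4.3}
Every stable nil algebra $A$ of countable dimension is a subalgebra of a finitely generated stable nil algebra $C$. If $F$ is countable and $\GK A\leq d$, then $C$ can be chosen with $\GK C\leq d+6$.
\end{stated}

J. Bell, L. Small, and A. Smoktunowicz \cite{BSS} constructed infinite dimensional finitely generated algebraic primitive algebras of polynomially bounded growth over countable fields. Write $M_\infty(A)$ for the algebra of $\mathbb N\times\mathbb N$ matrices over $A$ with only finitely many nonzero entries. The next two theorems are proved in \S\ref{S5}.

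\begin{stated}{5.1}
Let $A$ be a stable algebraic primitive algebra of countable dimension. Then $M_\infty(A)$ is isomorphic to a left ideal of a $2$-generated stable algebraic primitive algebra $R$.
\end{stated}

\begin{stated}{5.2}
If $F$ is countable and $\GK A\leq d$, then the algebra $R$ in Theorem 5.1 can be chosen with $\GK R\leq d+6$.
\end{stated}

In \cite{AAJZ}, the algebras satisfying the growth bounds of Theorems 4.3 and 5.2 are asserted only to be finitely generated and nil, resp. algebraic primitive. The stronger conclusions above are left conditional in remarks of that paper.

A question of \cite{BSS} on the possible Gelfand-Kirillov dimensions of nil algebras was answered in \cite{AAJZ} by realizing all $d\geq 8$. In \S\ref{S6}, which uses only \S\ref{S2}, we prove more.

\begin{stated}{6.1}
Over a countable field, every real number $d\geq 3$ is the Gelfand-Kirillov dimension of a $2$-generated graded stable nil algebra.
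\end{stated}

The proofs in \cite{AAJZ} invoke the Golod-Shafarevich inequality, the theorem of \cite{LSY}, the algebras of W. Borho and H. Kraft \cite{BK}, and a theorem of V. T. Markov \cite{Mar}. They also develop primeness and primitivity criteria for wreath products and, for Theorem 6.1, an exact growth formula for dense linear transformations. Here we assume only linear algebra and textbook facts about the Jacobson radical. Theorem 6.1 is obtained simply by postponing the defining relations of $B$.

Several ideas are borrowed. The nested subspaces of \S\ref{S2} are a dual and streamlined form of those in \cite{LS,LSY}; see \cite{BY} for arbitrary fields. A similar alternation of enlarging a space and cutting it down appears in V. Gubarev's construction of a simple nil ring \cite{Gub}. Lemma \ref{higman} is Higman's linearization trick \cite{Hig}. The operator $p$ of \S\ref{S3} with its sparse choice of $\gamma$, and Lemma \ref{rows}, come from \cite{AAJZ}, which builds on \cite{BSS}. The argument of \S\ref{S6} is in the spirit of constructions of oscillating growth, for which see \cite{KP} for groups and \cite{GZ} for nil algebras.

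For a finitely generated algebra $R$, let $g_R(n)$ be the dimension of the span of the products of at most $n$ generators, so that $\GK R=\limsup \log g_R(n)/\log n$. For other algebras, $\GK$ is the supremum over finitely generated subalgebras. The classes of stable nil and of stable algebraic algebras are closed under subalgebras, quotients, and extensions.

\section{A stable nil algebra of slow growth}\label{S2}

Let $T=F\langle x,y\rangle=\bigoplus_{n\geq0}T_n$ be the free unital algebra and $T_+=\bigoplus_{n\geq1}T_n$. Give $T$ the bilinear form for which the words are orthonormal. Then $\langle ff',hh'\rangle=\langle f,h\rangle\langle f',h'\rangle$ whenever $f,h$ are homogeneous of the same degree. For a nonzero subspace $S\subseteq T_\ell$, $\ell\geq1$, put
\[I(S)=\{f\in T \mid TfT\perp S^m\text{ for all }m\geq1\}.\]
This is a graded ideal contained in $T_+$. Directly from the definition,
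\begin{equation}\label{basic}
\dim T_{m\ell}/I(S)_{m\ell}\geq(\dim S)^m,\qquad I(S)\subseteq I(S')\ \text{ if }\ 0\neq S'\subseteq S^j.
\end{equation}

We say that $W\subseteq T_\ell$ has \underline{width} $\leq\rho$ if there are subspaces $P_i,Q_i\subseteq T_i$ of dimension $\leq\rho$ such that $W\subseteq P_iQ_{\ell-i}$ for $0\leq i\leq\ell$. The width is always $\leq2^\ell$.

\begin{lemma}\label{count}
Let $W\subseteq T_\ell$ be a two dimensional subspace of width $\leq\rho$. Let $0\neq a\in W$, $s\geq1$, and $S=a^{s-1}W$. Then
\begin{enumerate}
\item $\dim T_n/I(S)_n\leq 2n\rho^2\,2^{\lceil n/(s\ell)\rceil}$ for all $n\geq\ell$;
\item every two dimensional subspace of $S^j$ has width $\leq2^{1+(\ell+j)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A power of $S$ is a product of blocks of degree $\ell$. Every $s$-th block is $W$, and the others are $Fa\subseteq W$.

(1) Any $n$ consecutive positions in $S^m$ consist of the last $\alpha<\ell$ positions of a block, $h\leq n/\ell$ whole blocks $Z_1,\dots,Z_h$, and the first $\beta<\ell$ positions of the next block. If $i$ positions precede them, then
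\[S^m\subseteq T_i\,(Q_\alpha Z_1\cdots Z_hP_\beta)\,T_{ms\ell-n-i}.\]
The space in parentheses has dimension $\leq\rho^22^{\lceil n/(s\ell)\rceil}$. The number $\alpha$ determines $h$ and $\beta$, and the sequence $Z_1,\dots,Z_h$ is determined by the place of its first $W$, if there is one. Hence, as $m$ and $i$ vary, at most $\ell(n/\ell+1)\leq2n$ such spaces occur. An element of $T_n$ that is orthogonal to all of them lies in $I(S)$.

(2) Cut $S^j$ after its $i$-th position, and enlarge one block meeting the cut to $T_\ell$. This gives $S^j\subseteq PQ$, where $P\subseteq T_i$, $Q\subseteq T_{js\ell-i}$, and $\dim P\cdot\dim Q\leq2^{\ell+j}$. An element of $PQ$ is a sum of at most $\min(\dim P,\dim Q)\leq2^{(\ell+j)/2}$ products of an element of $P$ by an element of $Q$. Write two basis elements in this way and take the spans of their left factors and of their right factors.
\end{proof}

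For an algebra $B$, let $\hat B=F\cdot1\oplus B$. The variable $t$ below is central.

\begin{lemma}\label{higman}
Let $B$ be generated by a subspace $B_1$. If all square matrices with entries in $B_1[t]$ are nilpotent, then $B$ is stable nil.
\end{lemma}

\begin{proof}
Let $X\in M_n(B)$. Write the entries of $Z=tX$ as sums of products of elements of $B_1[t]$. If $Z=Z'+cr$ for a column $c$ and a row $r$, then elementary transformations show that $1-Z$ is invertible over $\hat B[t]$ if and only if
\[1-\begin{pmatrix}Z'&c\\ r&0\end{pmatrix}\]
is invertible. Taking $c,r$ with one nonzero entry each, we can thus replace any product of length $>1$ by two shorter factors. After finitely many steps we reach $1-Y$ with $Y$ over $B_1[t]$, and this matrix is invertible. So the series $(1-tX)^{-1}=\sum t^iX^i$ is a polynomial, and $X$ is nilpotent.
\end{proof}

\begin{proposition}\label{base}
Over any field $F$, there are graded ideals $I^{(1)}\subseteq I^{(2)}\subseteq\cdots$ of $T$, contained in $T_+$ and with union $I$, such that
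\begin{enumerate}
\item every $T/I^{(k)}$ has exponential growth;
\item $B=T_+/I$ is stable nil, and $B_n\neq(0)$ for all $n\geq1$;
\item if $F$ is countable, then $\GK B\leq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $F$ is countable, let $Y_1,Y_2,\dots$ list all square matrices over $T_1[t]$. Otherwise, let $Y_k$ be the $k\times k$ matrix $(x\xi_{ij}+y\eta_{ij})$, where the $\xi_{ij},\eta_{ij}$ are central variables. In both cases every square matrix over $T_1[t]$ is a specialization of some $Y_k$. Let $R_k(L)\subseteq T_L$ be the span of the coefficients of the entries of $Y_k^L$, viewed as polynomials in the central variables. For fixed $k$, the dimension of $R_k(L)$ is bounded by a polynomial in $L$, and by a linear one if $F$ is countable.

We construct two dimensional subspaces $W_k\subseteq T_{\ell_k}$, starting from $W_1=T_1$, $\ell_1=1$. Given $W_k$, choose $0\neq a\in W_k$ and a large integer $j=j_k$. Let $s_k=\lceil2^j/j^2\rceil$ if $F$ is countable, and $s_k=1$ otherwise. Put
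\[S_k=a^{s_k-1}W_k,\qquad \ell_{k+1}=js_k\ell_k.\]
In both cases $\dim R_k(\ell_{k+1})=o(2^j)$ as $j\to\infty$, whereas $\dim S_k^j=2^j$. So for large $j$ there is a two dimensional subspace
\[W_{k+1}\subseteq S_k^j,\qquad W_{k+1}\perp R_k(\ell_{k+1}).\]
If $F$ is countable, we also take $j$ so large that
\begin{equation}\label{large}
4^{\ell_k}\,2^{j_k+2}\leq s_k^{1+1/k}.
\end{equation}

Let $I^{(k)}=I(W_k)$. By \eqref{basic}, we have $I^{(k)}\subseteq I(S_k)\subseteq I^{(k+1)}$, and (1) holds. If $T_n\subseteq I$, then $T_n$ lies in some $I^{(k)}$, contrary to (1). Hence $B_n\neq(0)$.

Let $L=\ell_{k+1}$ and $f\in R_k(2L)$. Since $Y_k^{2L}=Y_k^iY_k^LY_k^{L-i}$, we have $f\in T_iR_k(L)T$ for every $0\leq i<L$. So for any words $w,w'$, the element $wfw'$ lies in $T_{cL}R_k(L)T$ for some integer $c\geq0$, and is therefore orthogonal to every power of $W_{k+1}$. Thus $R_k(2L)\subseteq I$. All square matrices over $B_1[t]$ are therefore nilpotent, and Lemma \ref{higman} gives (2).

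Finally, let $F$ be countable, $k\geq2$, and $\ell_k\leq n\leq\ell_{k+1}$. We apply Lemma \ref{count}(1) to $I(S_k)\subseteq I$. If $n>s_k\ell_k$, take $\rho=2^{\ell_k}$. By \eqref{large},
\[\dim B_n\leq2n\,4^{\ell_k}2^{j_k}\leq n\,s_k^{1+1/k}\leq n^{2+1/k}.\]
If $n\leq s_k\ell_k$, take the bound $\rho$ for the width of $W_k\subseteq S_{k-1}^{j_{k-1}}$ given by Lemma \ref{count}(2). By \eqref{large}, $\rho^2\leq s_{k-1}^{1+1/(k-1)}$, and so
\[\dim B_n\leq4n\rho^2\leq4n^{2+1/(k-1)}.\]
Thus $\dim B_n\leq n^{2+o(1)}$, which proves (3).
\end{proof}

From now on, $B$ denotes this algebra, and $x,y$ also denote its generators.

\section{Adjoining two operators}\label{S3}

Let $A$ be a countable dimensional algebra, contained in a unital algebra $\hat A=F\cdot1+A$. Suppose that we are given a unital left $\hat B$-module $M=\hat Bu+\hat Bv$ with $\dim\hat Bv=\infty$, and a linear functional $\lambda\colon M\to F$ with $\lambda(u)=1$. These data will be chosen in one way in \S\ref{S4} and in another in \S\ref{S5}.

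Let $E$ be the endomorphism algebra of the right $\hat A$-module $M\otimes_F\hat A$. A basis of $M$ identifies $E$ with the algebra of column finite matrices over $\hat A$. An element $b\in\hat B$ acts on the first tensor factor, and we denote this operator by $b$ as well. For $m\in M$ and a linear map $\varphi\colon M\to\hat A$, define $[m,\varphi]\in E$ by $m'\otimes a\mapsto m\otimes\varphi(m')a$. Then
\begin{equation}\label{rules}
b[m,\varphi]=[bm,\varphi],\qquad[m,\varphi]b=[m,\varphi b],\qquad[m,\varphi][m',\varphi']=[m,\varphi(m')\varphi'],
\end{equation}
where $(\varphi b)(m')=\varphi(bm')$.

For $D=A$ or $D=\hat A$, let $\Phi(D)$ be the span of the $[m,\varphi]$ with $\varphi(M)\subseteq D$. By \eqref{rules}, it is closed under multiplication on either side by $\hat B$ and by all operators $[m',\varphi']$.

\begin{lemma}\label{rows}
If $D$ is stable nil (resp. stable algebraic), then so is $\Phi(D)$.
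\end{lemma}

\begin{proof}
An element $Z\in M_n(\Phi(D))$ is a matrix over $D$ with finitely many nonzero rows. After reordering the indices, $Z=\left(\begin{smallmatrix}X&*\\0&0\end{smallmatrix}\right)$ with $X$ a finite square matrix over $D$. If $f\in tF[t]$ and $f(X)=0$, then $f(Z)Z=0$.
\end{proof}

\begin{proposition}\label{embed}
There is a linear map $\gamma\colon M\to A$ such that the subalgebra $C\subseteq E$ generated by
\[x,\quad y,\quad p=[u,\gamma],\quad q=[v,\lambda]\]
has the following properties:
\begin{enumerate}
\item the map $\iota(a)=[u,a\lambda]$ embeds $A$ in $C$;
\item if $F$ is countable and $\GK A\leq d$, then $\GK C\leq d+6$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a_1,a_2,\dots$ span $A$. Let $H_k(n)\subseteq\hat A$ be the span of $1$ and of all products of at most $n$ factors from $\{a_1,\dots,a_k\}$. Put $V_n=F+B_1+\dots+B_n$ and $M_n=V_nu+V_nv$. Since $\dim\hat Bv=\infty$, we can choose in turn $n_1,m_1,n_2,m_2,\dots$ with
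\[m_k\in\hat Bv,\qquad m_k\in M_{n_{k+1}}\setminus M_{n_k}.\]
Each $n_k$ may be taken arbitrarily large. So in case (2), we may assume that $\dim H_k(n)\leq n^{d+1/k}$ for all $n\geq n_k$. Extend the $m_k$ to a basis of $M$ that contains a basis of every $M_{n_k}$. Set $\gamma(m_k)=a_k$, and let $\gamma$ vanish on the rest of the basis. Then $\gamma(\hat Bv)=A$ and $\gamma(M_{n_{k+1}})\subseteq Fa_1+\dots+Fa_k$.

(1) Since $\lambda(u)=1$, the map $\iota$ is an injective homomorphism. Its image lies in $C$ because $pbq=\iota(\gamma(bv))$ for $b\in\hat B$.

(2) Let $n_k\leq n\leq n_{k+1}$. By \eqref{rules}, a word of length $\leq n$ in $x,y,p,q$ that involves $p$ or $q$ equals $[bw,c\varphi b']$. Here $b,b'\in V_n$, $w\in\{u,v\}$, $\varphi\in\{\gamma,\lambda\}$, and $c$ is a product of at most $n$ values of $\gamma$ and $\lambda$ on $M_n$. Thus $c\in H_k(n)$, and
\[g_C(n)\leq\dim V_n+4(\dim V_n)^2n^{d+1/k}.\]
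It remains to use $\GK B\leq3$.
\end{proof}

\section{Radical Algebras}\label{S4}

In this section, $\hat A=F\cdot1\oplus A$ and
\[M=\hat B\oplus Fu,\qquad Bu=(0),\qquad v=1\in\hat B,\qquad\lambda(\hat B)=(0),\qquad\lambda(u)=1.\]
Let $C$ be the algebra of Proposition \ref{embed}, and let $K$ be its ideal generated by $p$.

We first observe that $C/K$ is stable nil. Indeed, $qB=(0)$ and $q^2=0$ by \eqref{rules}. So in the algebra generated by $x,y,q$, the subspace $\hat Bq$ is an ideal with zero square, and the quotient by it is a homomorphic image of $B$. This algebra is therefore stable nil, and it maps onto $C/K$.

\begin{proof}[Proof of Theorems 4.1 and 4.2]
Let $A$ be Jacobson radical. An element of the right ideal $Fp+pC$ has the form $z=[u,\varphi]$ with $\varphi(M)\subseteq A$. Let $a=\varphi(u)$, and choose $a'\in A$ with $a+a'=aa'$. The element $z'=\iota(a')z-z=[u,(a'-1)\varphi]$ lies in $C$, and
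\[z+z'=[u,a'\varphi]=zz'.\]
So $Fp+pC$ is right quasi-regular, and $p$ lies in the Jacobson radical of $C$. Since $C/K$ is nil, $C$ is Jacobson radical. Proposition \ref{embed} supplies the embedding and the bound on growth.
\end{proof}

\begin{proof}[Proof of Theorem 4.3]
Let $A$ be stable nil. The ideal $K$ lies in $\Phi(A)$, so it is stable nil by Lemma \ref{rows}. As $C/K$ is stable nil, so is $C$. Again, Proposition \ref{embed} completes the proof.
\end{proof}

\section{Algebraic Primitive Algebras}\label{S5}
\setcounter{lemma}{2}

We need two known facts, due to G. Mackey \cite{Mac} and V. T. Markov \cite{Mar} respectively. We include proofs of the cases that we use.

\begin{lemma}\label{dual}
Two spaces $M,N$ of countably infinite dimension with a nondegenerate pairing have dual bases.
\end{lemma}

\begin{proof}
Fix bases of $M$ and $N$, indexed by $\mathbb N$. Suppose that dual systems $e_1,\dots,e_n\in M$ and $\varphi_1,\dots,\varphi_n\in N$ have been found. Their annihilators $N'\subseteq N$ and $M'\subseteq M$ are complements to the spans of the $\varphi_i$ and of the $e_i$, and are paired nondegenerately. For even $n$, take the first basis vector of $M$ outside the span of the $e_i$, let $e_{n+1}$ be its projection to $M'$, and choose $\varphi_{n+1}\in N'$ with $\varphi_{n+1}(e_{n+1})=1$. For odd $n$, exchange the roles of $M$ and $N$. The resulting systems span $M$ and $N$.
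\end{proof}

\begin{lemma}\label{two}
If a unital algebra $D$ is generated by $1,c_2,c_3,c_4,c_5$, then $M_5(D)$ is $2$-generated.
\end{lemma}

\begin{proof}
Let $\sigma=e_{12}+e_{23}+e_{34}+e_{45}$ and $\tau=e_{51}+\sum_{j=2}^5c_je_{1j}$. Then $e_{11}=\sigma^4\tau$, $e_{1j}=e_{11}\sigma^{j-1}$, and $e_{i1}=\sigma^{5-i}\tau e_{11}$. So $\sigma,\tau$ generate all matrix units, and also the elements $c_je_{11}=e_{11}\tau e_{j1}$.
\end{proof}

\begin{proof}[Proof of Theorems 5.1 and 5.2]
Let $U$ be a faithful irreducible left $A$-module, and let $\hat A=F\cdot1+A\subseteq\End_F(U)$. Choose a functional $\lambda$ on $\hat B$ that is nonzero on every $B_n$ and has $\lambda(1)=1$. It induces a functional on the module
\[M=\hat B/\{b\in\hat B\mid\lambda(\hat Bb)=(0)\}.\]
Let $u=v$ be the image of $1$. If $M$ were finite dimensional, then the nil algebra $B$ would act on it nilpotently, and $\lambda(B_n)=\lambda(B_nu)$ would be zero for large $n$. So $\dim M=\infty$, and Proposition \ref{embed} provides an algebra $C$. Put
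\[C'=F\cdot1+C,\qquad R=M_5(C').\]
By Lemma \ref{two}, $R$ is $2$-generated. Also $\GK R=\GK C$, which gives the bound in Theorem 5.2.

The algebra $\hat A$ is stable algebraic, since $\dim\hat A/A\leq1$. By Lemma \ref{rows}, the ideal $C'\cap\Phi(\hat A)$ of $C'$ is stable algebraic. This ideal contains $p$ and $q$, so the quotient by it is a homomorphic image of the stable algebraic algebra $\hat B$. Hence $C'$ and $R$ are stable algebraic.

By the definition of $M$, the space of functionals $N=\lambda\hat B\subseteq M^*$ is paired nondegenerately with $M$. Let $e_i$, $\varphi_i$ be dual bases as in Lemma \ref{dual}. The algebra $C$ contains $b\,\iota(a)\,b'=[bu,a\lambda b']$ for all $a\in A$ and $b,b'\in\hat B$. In particular, it contains $[e_i,a\varphi_j]$. In the basis $\{e_i\}$, this is the matrix with $a$ in position $(i,j)$ and zeros elsewhere.

Thus, after reindexing, $R$ is an algebra of column finite matrices over $\hat A$ that contains $M_5(M_\infty(A))=M_\infty(A)$. The latter is a left ideal in the algebra of all column finite matrices, and hence in $R$. Finally, $R$ acts faithfully on the space of finitely supported columns over $U$, and already $M_\infty(A)$ acts on it irreducibly. So $R$ is primitive.
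\end{proof}

\section{Nil algebras of every Gelfand-Kirillov dimension $d\geq3$}\label{S6}

Let $F$ be countable, and let $I^{(k)}$, $I$, $B$ be as in Proposition \ref{base}. We impose the relations of $B$ only in the degrees where the growth has overtaken $n^d$.

\begin{proof}[Proof of Theorem 6.1]
For a set $\Sigma$ of positive integers, let $J\subseteq I$ be the ideal of $T$ generated by the components $I_n$, $n\in\Sigma$. Let $G=T_+/J$ and $g(n)=\sum_{i=1}^n\dim G_i$, with $g(0)=0$. The number $g(n)$ depends only on $\Sigma\cap[1,n]$, so we can define $\Sigma$ recursively by the rule
\[n\in\Sigma\iff g(n-1)>(n-1)^d.\]

The set $\Sigma$ is infinite. Otherwise $J$ would be finitely generated, and so contained in some $I^{(k)}$. Then $g$ would grow exponentially, and the rule would put all large $n$ in $\Sigma$. Therefore $g(n)>n^d$ for infinitely many $n$, and $\GK G\geq d$.

Given $n\geq1$, let $m\leq n$ be the largest positive integer outside $\Sigma$; it exists because $1\notin\Sigma$. Since $\dim G_{i+1}\leq2\dim G_i$, we have $g(m)\leq2+2g(m-1)\leq2+2n^d$. For $m<i\leq n$, we have $J_i=I_i$. Hence
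\[g(n)\leq2+2n^d+g_B(n).\]
As $\GK B\leq3\leq d$, it follows that $\GK G=d$.

Finally, let $X$ be a square matrix over $T_+$. Since $B$ is stable nil, some power $X^r$ has its entries in $I$. They lie in $I_1+\dots+I_n$ for some $n\in\Sigma$. For $i\leq n$, we have $I_iT_+^n\subseteq I_nT\subseteq J$. So the entries of $X^{r+n}$ lie in $J$. Thus $G$ is stable nil, and the theorem is proved.
\end{proof}

\end{document}
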